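\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\DD}{\mathcal{D}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of weak-strong uniqueness]
{A short proof of weak-strong uniqueness for supercritical wave and Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L71, 35Q55, 35A02, 35D30}
\keywords{Semilinear wave equation, nonlinear Schr\"odinger equation, energy inequality, weak-strong uniqueness, cut-off multiplier.}

\begin{document}

\maketitle

\section{Introduction}

Majdoub and Masmoudi \cite{MM} proved that a classical solution of $\Box u+f(u)=0$ with smooth, compactly supported data coincides with every weak solution that has the same data and satisfies the energy inequality. Their nonlinearity is either defocusing, with arbitrary growth, or oscillating, with growth below the power $2d/(d-2)$. This extended a theorem of Struwe \cite{Struwe06} on nonlinearities of polynomial type. The purpose of this note is to give a shorter proof, in which one test function handles both cases. The proof needs only a quadratic lower bound on the primitive of $f$, so the sign condition and the growth condition can both be dropped. The same idea applies to the Schr\"odinger theorem of \cite{MM}, and again removes the restrictions on the growth.

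Up to the energy-critical exponent, one can hope for uniqueness in the whole energy class. For the critical wave equation see Planchon \cite{Planchon} in higher dimensions, and Struwe \cite{Struwe99} and Masmoudi--Planchon \cite{MP} for conditional results in dimension three. For the critical defocusing Schr\"odinger equation in dimensions three and four see Chen--Holmer--Shen \cite{CHS}.

Above that exponent, weak solutions are obtained by compactness, and one compares them with a smooth solution by expanding the energy around the latter. This is the relative energy method, which goes back to Leray \cite{Leray} and Dafermos \cite{Dafermos}. For the present equations it is due to Struwe \cite{Struwe99,Struwe06}, and we keep his expansion; D'Ancona \cite{DA1,DA2} has adapted it to exterior domains. Our change is to insert a cut-off in the term of the expansion that is linear in the difference of the two solutions. The closest precedent we know is the work of Fischer \cite{Fischer}, who cuts off the cross term of a relative entropy to treat reaction-diffusion systems without growth restrictions. The use of such cut-offs belongs to the renormalization technique of DiPerna and Lions \cite{DL}. Truncations of the weak solution also occur in \cite{MM}, as an approximation that is removed in the limit. Here the cut-off stays fixed.

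Section 2 contains the complete proof for the wave equation, and Section 3 treats the Schr\"odinger equation. A chain rule needed only in Section 3 is proved in the Appendix. No result of the papers above is used in the proofs.

\section{Nonlinear Wave Equations}

We study the problem
\begin{equation}\label{wave}
\Box u+f(u)=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1)\in\DD(\R^d)^2,
\end{equation}
where $\Box=\partial_t^2-\Delta$, $d\ge1$, and $f=F'$ for a smooth function $F:\R\to\R$ with $F(0)=F'(0)=0$. Our only other hypothesis is that, for some $A\ge0$,
\begin{equation}\label{H}
F(s)\ge -As^2\qquad\text{for all }s\in\R.
\end{equation}
Both cases of \cite{MM} are included. In the defocusing case $sf(s)\ge0$, and hence $F\ge0$. In the oscillating case \eqref{H} is assumed, together with $|f(s)|\le C|s|^q$ for some $q<2d/(d-2)$.

With $\D u=(u_t,\nabla u)$, the energy is
\[
E(u(t))=\int_{\R^d}\Big(\frac12|\D u|^2+F(u)\Big)\,dx .
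\]
We write $E_0$ for the energy of the data, and $S=(0,T)\times\R^d$.

\begin{defi}\label{def}
A \emph{classical solution} on $[-T,T]$ is a function in $C^2([-T,T]\times\R^d)$ that satisfies \eqref{wave} pointwise. A \emph{weak solution} on $[0,T]$ is a function $v\in H^1(S)$ such that $f(v)\in L^1_{loc}([0,T)\times\R^d)$,
\begin{equation}\label{weak}
\iint_S\big(v\,\Box\varphi+f(v)\varphi\big)\,dx\,dt=\int_{\R^d}\big(u_1\varphi(0)-u_0\varphi_t(0)\big)\,dx
\end{equation}
for all $\varphi\in\DD((-\infty,T)\times\R^d)$, and $E(v(t))\le E_0$ for almost every $t\in(0,T)$. A weak solution on $[-T,T]$ satisfies these conditions in both directions of time.
\end{defi}

By \eqref{H}, $E(v(t))$ is well defined in $(-\infty,+\infty]$ for almost every $t$. The definition asks less than that of \cite{MM}, so it includes all the weak solutions considered there. Global weak solutions were constructed by Strauss \cite{Strauss} in the defocusing case, and in \cite[Appendix]{MM} in the oscillating case.

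\begin{thm}\label{main}
Assume \eqref{H}. If $u$ is a classical solution and $v$ is a weak solution of \eqref{wave} on $[-T,T]$, then $u=v$ on $[-T,T]$.
\end{thm}

\begin{rem}
The theorem also applies to potentials such as $F(s)=s^4\sin^2(e^s)$, which fall under neither case of \cite{MM}. We make no claim about the existence of weak solutions under \eqref{H} alone.
\end{rem}

By time reversal it suffices to consider $t\ge0$. Put
\[
w=v-u,\qquad p=u_t,\qquad g=f(v)-f(u),\qquad \langle a,b\rangle=\nabla a\cdot\nabla b-a_tb_t .
\]
In \cite{Struwe06,MM} the equation $\Box w+g=0$ is tested with $p$. This leaves the integral of $(g-f'(u)w)p$, which is troublesome because the energy need not control $f(v)$. In \cite{MM} it is estimated by Sobolev's inequality in the oscillating case. In the defocusing case it is compared with the integral of $wg$, by splitting according to size and sign, and the latter is computed from a separate virial identity for weak solutions.

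We test with $\psi(w)p$ instead, where
\[
\psi\in\DD(\R),\qquad \psi(0)=1,
\]
is fixed once and for all. Then $f(v)$ is only evaluated where $v$ is bounded. Differentiating $\psi(w)$ produces a term quadratic in $\D w$, and this the energy does control.

We first record two routine facts.

\begin{lem}\label{routine}
\textup{(i)} The function $u$ has compact support in $[0,T]\times\R^d$, and $E(u(t))=E_0$.

\textup{(ii)} We have $w(0)=0$, and
\begin{equation}\label{weakw}
\iint_S\big(\langle w,\varphi\rangle+g\varphi\big)\,dx\,dt=0
\end{equation}
for all $\varphi\in H^1(S)\cap L^\infty(S)$ with compact support in $[0,T)\times\R^d$.
\end{lem}

\begin{proof}
(i) Since $f(0)=0$, $u$ solves a linear equation $\Box u+Vu=0$ with $V$ continuous. Finite speed of propagation gives the compact support, and multiplication by $u_t$ gives the conservation of energy.

(ii) Subtract \eqref{weak} for $u$ from \eqref{weak} for $v$ and integrate by parts. For smooth $\varphi$, this shows that the left side of \eqref{weakw} equals $\int w(0)\varphi_t(0)\,dx$. Taking $\varphi=\varepsilon\eta(t/\varepsilon)\chi(x)$, with test functions $\eta,\chi$ and $\eta'(0)=1$, and letting $\varepsilon\to0$, we find $w(0)=0$. A general $\varphi$ is extended evenly in $t$ and mollified. The approximations have supports in a fixed compact set and converge in $H^1$. They also converge boundedly almost everywhere, which suffices for the term $g\varphi$.
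\end{proof}

The proof of the theorem rests on the following identity. For $0<\tau<T$, let $\iint$ denote integration over $(0,\tau)\times\R^d$.

\begin{prop}\label{key}
We have
\begin{equation}\label{identity}
\iint\big(p_tw-\psi(w)pw_t\big)=\iint(\tau-t)\,\mathcal R,
\end{equation}
where
\[
\mathcal R=\big(\psi(w)-1\big)\langle w,p\rangle+\psi'(w)\,p\,\langle w,w\rangle+p\,\big(\psi(w)g-f'(u)w\big).
\]
\end{prop}

\begin{proof}
The function $p$ is $C^1$ with compact support, so $\varphi=(\tau-t)_+\psi(w)p$ is admissible in \eqref{weakw}. This gives
\[
\iint\psi(w)pw_t=-\iint(\tau-t)\Big(\psi(w)\langle w,p\rangle+\psi'(w)p\langle w,w\rangle+p\,\psi(w)g\Big).
\]
Differentiating \eqref{wave} in time, we have $\Box p+f'(u)p=0$ in distributions. Test this equation with $(\tau-t)w\in H^1_0((0,\tau)\times\R^d)$ to get
\[
\iint p_tw=-\iint(\tau-t)\Big(\langle w,p\rangle+pf'(u)w\Big).
\]
The difference of the two equalities is \eqref{identity}.
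\end{proof}

From now on, $C$ denotes constants that depend only on $u$, $F$ and $\psi$. For $|a|\le\|u\|_{L^\infty}$ and all $h\in\R$,
\begin{gather}
F(a+h)-F(a)-f(a)h\ge-Ch^2,\label{T1}\\
\big|\psi(h)\big(f(a+h)-f(a)\big)-f'(a)h\big|\le Ch^2,\qquad|\psi(h)-1|\le C|h|.\label{T2}
\end{gather}
For $|h|\le1$ these follow from Taylor's formula. For $|h|\ge1$, \eqref{T1} follows from \eqref{H}, as in \cite{MM}, and \eqref{T2} holds because $\psi(h)$ and $\psi(h)(f(a+h)-f(a))$ are bounded. Since $p$ and $\D p$ are bounded, \eqref{T2} gives
\begin{equation}\label{R}
|\mathcal R|\le C\big(w^2+|\D w|^2\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Delta u=p_t+f(u)$, we have for almost every $t$
\begin{align*}
0&\ge E(v(t))-E(u(t))\\
&=\int_{\R^d}\Big(\frac12|\D w|^2+pw_t-p_tw+F(u+w)-F(u)-f(u)w\Big)\,dx .
\end{align*}
Integrate over $(0,\tau)$ and use \eqref{T1}, then \eqref{identity}, \eqref{T2} and \eqref{R}:
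\begin{align}
\frac12\iint|\D w|^2&\le\iint\big(p_tw-pw_t+Cw^2\big)\notag\\
&\le C\iint\Big((\tau-t)\big(w^2+|\D w|^2\big)+|w||w_t|+w^2\Big).\label{last}
\end{align}

Suppose that $w=0$ for $0\le t\le t_0$, as is the case for $t_0=0$. Take $\tau=t_0+\delta<T$ with $0<\delta\le1$. Only times in $(t_0,\tau)$ contribute to \eqref{last}. There $\tau-t\le\delta$, and $w(t_0)=0$ implies $\iint w^2\le\delta^2\iint w_t^2$. Therefore
\[
\frac12\iint|\D w|^2\le C_0\,\delta\iint|\D w|^2,
\]
with $C_0$ independent of $t_0$ and $\delta$. If $C_0\delta<1/2$, then $w=0$ up to time $t_0+\delta$. Finitely many such steps reach any time less than $T$. Since $w\in H^1(S)\subset C([0,T];L^2)$, it vanishes on $[0,T]$.
\end{proof}

\section{Nonlinear Schr\"odinger Equations}

We turn to
\begin{equation}\label{nls}
iu_t-\Delta u+f(u)=0,\qquad u(0)=u_0\in\DD(\R^d),
\end{equation}
where $f(z)=zF'(|z|^2/2)$ for a smooth function $F:[0,\infty)\to\R$. We take $F(0)=0$, without which the energy below is infinite. Identify $\C$ with $\R^2$, with scalar product $a\cdot b=\operatorname{Re}(a\bar b)$. Then $f$ is the gradient of $G(z)=F(|z|^2/2)$, so its real differential $Df$ is symmetric. The energy is
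\[
E(u(t))=\int_{\R^d}\Big(\frac12|\nabla u|^2+G(u)\Big)\,dx,
\]
and we assume only that
\begin{equation}\label{HS}
G(z)\ge-A|z|^2\qquad\text{for all }z\in\C.
\end{equation}
In \cite{MM} one assumes either $0\le\sqrt s\,F'(s)\le CF(s)$, or \eqref{HS} together with $|f(z)|\le C|z|^q$ for some $q<2d/(d-2)$. Either assumption implies \eqref{HS}, even if it is imposed only for large arguments. The example $f(z)=ze^{|z|^2/2}$ satisfies \eqref{HS} but neither assumption of \cite{MM}.

An evolution equation $Y_t=\sum_j\partial_jH_j+H_0$ with $Y(0)=Y_0$ is always understood to mean that
\[
\iint_S\Big(\phi_t\cdot Y-\sum_j\partial_j\phi\cdot H_j+\phi\cdot H_0\Big)\,dx\,dt+\int_{\R^d}\phi(0)\cdot Y_0\,dx=0
\]
for all complex-valued $\phi\in\DD((-\infty,T)\times\R^d)$. Cutting off in $x$ and then in $t$, one deduces that for almost every $t$
\begin{multline}\label{tested}
\int_{\R^d}\phi(t)\cdot Y(t)\,dx=\int_{\R^d}\phi(0)\cdot Y_0\,dx\\
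+\int_0^t\!\int_{\R^d}\Big(\phi_t\cdot Y-\sum_j\partial_j\phi\cdot H_j+\phi\cdot H_0\Big)\,dx\,ds .
\end{multline}
This holds for any smooth $\phi$ such that $(|\phi|+|\D\phi|)(|Y|+\sum_j|H_j|+|H_0|)$ is integrable on $S$ and $|\phi(0)||Y_0|$ is integrable on $\R^d$.

A \emph{weak solution} on $[0,T]$ is a function $v\in L^2(0,T;H^1)$, with $f(v)\in L^1_{loc}([0,T)\times\R^d)$, that solves \eqref{nls} in this sense and satisfies $E(v(t))\le E(u_0)$ for almost every $t$. Negative times are reduced to positive ones by the symmetry $v(t)\mapsto\overline{v(-t)}$. Again, this includes the weak solutions of \cite{MM}.

\begin{thm}\label{mainNLS}
Assume \eqref{HS}. If $u\in\bigcap_{s\ge0}L^\infty([-T,T];H^s(\R^d))$ solves \eqref{nls} and $v$ is a weak solution on $[-T,T]$, then $u=v$ almost everywhere.
\end{thm}

The energy no longer controls $v_t$, so we apply the cut-off through the following chain rule, which is proved in the Appendix.

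\begin{lem}\label{chain}
Let $z\in L^2(0,T;H^1)$ solve $z_t=-i\Delta z+ig$ with $z(0)=z_0\in L^2$, where $g\in L^1_{loc}([0,T)\times\R^d)$. Let $\beta:\C\to\C$ be smooth as a map of $\R^2$, with $D\beta$ and $D^2\beta$ bounded. Then
\begin{equation}\label{renorm}
\partial_t\beta(z)=-\sum_j\partial_j\big(D\beta(z)[i\partial_jz]\big)+\sum_jD^2\beta(z)[\partial_jz,i\partial_jz]+D\beta(z)[ig],
\end{equation}
with initial value $\beta(z_0)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{mainNLS}]
By the equation, $u$ is smooth, and $u$ and all its derivatives belong to $L^\infty(0,T;L^2\cap L^\infty)$. In particular, $u$ conserves mass and energy.

\emph{Step 1: $v$ conserves mass.} Apply Lemma \ref{chain} to $v$, with $\beta(z)=b_k(z)=k^2b(z/k)$ and $b(z)=|z|^2/(1+|z|^2)$. The last term of \eqref{renorm} vanishes, because $\nabla b_k(v)$ and $f(v)$ are real multiples of $v$. Since $b_k(v)\le|v|^2$ and $|Db_k(v)|\le2|v|$, we may take $\phi=1$ in \eqref{tested}:
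\[
\int_{\R^d}b_k(v(t))\,dx=\int_{\R^d}b_k(u_0)\,dx+\int_0^t\!\int_{\R^d}\sum_jD^2b(v/k)[\partial_jv,i\partial_jv]\,dx\,ds .
\]
As $k\to\infty$, the last integrand is dominated by $C|\nabla v|^2$ and tends to $2\sum_j\partial_jv\cdot i\partial_jv=0$. Also $b_k(z)$ increases to $|z|^2$. Hence $\|v(t)\|_{L^2}=\|u_0\|_{L^2}$ for almost every $t$.

\emph{Step 2: the energy inequality.} Multiplying $u$ and $v$ by $e^{i\lambda t}$ replaces $G$ by $G+\lambda|z|^2/2$. By Step 1, it preserves the energy inequality. The estimate \eqref{T1} holds for $G$, with the same proof. Choosing $\lambda$ large, we may therefore assume that
\[
G(a+h)-G(a)-f(a)\cdot h\ge|h|^2\qquad\text{for }|a|\le\|u\|_{L^\infty},\ h\in\C .
\]
Put $w=v-u$, $p=u_t$ and $Q=|w|^2+|\nabla w|^2$. Since $-\Delta u+f(u)=-ip$, for almost every $t$ we have
\[
0\ge E(v(t))-E(u(t))\ge\int_{\R^d}\Big(\frac12|\nabla w|^2+|w|^2-ip\cdot w\Big)\,dx .
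\]
Fix $\psi\in\DD(\C)$ with $0\le\psi\le1$ and $\psi=1$ on the unit disc, and set
\[
\beta(h)=\psi(h/K)\,h,\qquad K=1+2\|p\|_{L^\infty}.
\]
Then $|h-\beta(h)|\le|h|^2/K$, and so
\begin{equation}\label{coer}
\frac12\int_{\R^d}Q\,dx\le\int_{\R^d}ip\cdot\beta(w)\,dx .
\end{equation}

\emph{Step 3: the cross term.} Lemma \ref{chain}, applied to $w$ with $g=f(v)-f(u)$, gives
\[
\partial_t\beta(w)=-i\Delta w+iDf(u)w+\sum_j\partial_jR_j+R_0
\]
with initial value zero, where
\begin{align*}
R_j&=\big(\mathrm{Id}-D\beta(w)\big)[i\partial_jw],\qquad 1\le j\le d,\\
R_0&=\sum_jD^2\beta(w)[\partial_jw,i\partial_jw]+D\beta(w)[ig]-iDf(u)w .
\end{align*}
All these remainders are bounded by $CQ$. Indeed, where $|w|\le1$ we have $D\beta(w)=\mathrm{Id}$ and Taylor's formula applies to $g$. Where $|w|\ge1$, we use that $D\beta(w)[ig]$ is bounded, since $\beta$ has compact support.

Now take $\phi=ip$ in \eqref{tested}. Since $ip_t=\Delta p-Df(u)p$ and $Df(u)$ is symmetric, the terms $-i\Delta w+iDf(u)w$ contribute
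\[
\int_{\R^d}\big(\nabla p\cdot\nabla w+p\cdot Df(u)w\big)\,dx=-\int_{\R^d}ip_t\cdot w\,dx .
\]
Thus, for almost every $t$,
\begin{align*}
\int_{\R^d}ip\cdot\beta(w)\,dx&=\int_0^t\!\int_{\R^d}\Big(ip_t\cdot(\beta(w)-w)-\sum_ji\partial_jp\cdot R_j+ip\cdot R_0\Big)\,dx\,ds\\
&\le C\int_0^t\!\int_{\R^d}Q\,dx\,ds .
\end{align*}
The function $t\mapsto\int Q\,dx$ is integrable on $(0,T)$. By \eqref{coer} and Gronwall's lemma, it vanishes almost everywhere.
\end{proof}

\section{Appendix}

We prove Lemma \ref{chain}. Let the superscript $\varepsilon$ denote convolution with a compactly supported mollifier in the variable $x$. The equation gives, almost everywhere,
\[
z^\varepsilon(t)=z_0^\varepsilon+\int_0^t\big(-i\Delta z^\varepsilon+ig^\varepsilon\big)\,ds .
\]
So $z^\varepsilon$ is smooth in $x$ and locally absolutely continuous in $t\in[0,T)$. The ordinary chain rule yields \eqref{renorm} for $z^\varepsilon$ and $g^\varepsilon$, with initial value $\beta(z_0^\varepsilon)$.

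As $\varepsilon\to0$, we have $z^\varepsilon\to z$ in $L^2(0,T;H^1)$, $z_0^\varepsilon\to z_0$ in $L^2$, and $g^\varepsilon\to g$ in $L^1_{loc}([0,T)\times\R^d)$. Along a subsequence, $D\beta(z^\varepsilon)$ and $D^2\beta(z^\varepsilon)$ converge boundedly almost everywhere to $D\beta(z)$ and $D^2\beta(z)$. Since $\beta$ is Lipschitz, $\beta(z^\varepsilon)$ and $\beta(z_0^\varepsilon)$ converge in $L^1_{loc}$. Each of the remaining expressions
\[
D\beta(z^\varepsilon)[i\partial_jz^\varepsilon],\qquad D^2\beta(z^\varepsilon)[\partial_jz^\varepsilon,i\partial_jz^\varepsilon],\qquad D\beta(z^\varepsilon)[ig^\varepsilon]
\]
is a sum of products of a boundedly convergent factor with a factor that converges in $L^1_{loc}([0,T)\times\R^d)$, and so converges in that space. We can therefore pass to the limit in the weak form of \eqref{renorm}. \qed

\end{document}
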